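\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dg}{\mathrm{deg}}
\newcommand{\nd}{\mathrm{nd}}

\begin{document}

\title[Restrictions to subfield subgroups]
{Restrictions of cross characteristic representations of Chevalley groups to subfield subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(q)$ be a simple Chevalley group with Coxeter number $h$ over a field of order $q$ and characteristic $p$. We prove that, for $m\geq 10h$, the elements of $S(q)$ are linearly independent in every nontrivial representation of $S(q^m)$ in characteristic different from $p$. Hence the restriction to $S(q)$ has every projective indecomposable module as a direct summand. This solves the modular case of Zalesskii's Problem 11.33 in the Kourovka Notebook. The bound on $m$ is best possible up to a constant factor.
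\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a simply connected Chevalley group with irreducible root system $\Phi$ and Coxeter number $h$, and let $q$ be a power of a prime $p$. Put $S(q)=\bG(q)/Z(\bG(q))$. Then $S(q)$ is a subgroup of $S(q^m)$ for every positive integer $m$. In 1990, Zalesskii \cite[Problem 11.33]{KM} asked for a proof that, for a suitable $m$, the restriction to $S(q)$ of every nontrivial irreducible representation of $S(q^m)$ has all irreducible representations of $S(q)$ among its composition factors. The problem has two parts, one for the complex field and one for fields of prime characteristic different from $p$. Our aim is to solve the second part, with a value of $m$ that depends only on $\Phi$.

The complex case was solved by Gluck \cite{G2}, by means of his bounds on character ratios \cite{G1}, \cite{G2}. These give a value of $m$ that is quadratic in the rank. The bounds of Larsen and Tiep \cite{LT} allow one to make it linear, with an unspecified constant. For Brauer characters, strong bounds have been obtained for certain elements of general and special linear groups \cite{BLST}, \cite{TT}. Hartley and Zalesskii \cite{HZ} treated permutation modules over arbitrary fields: they proved that a nontrivial permutation module for a simple group of Lie type over an infinite locally finite field is faithful for the group algebra. As far as we know, the modular part of the problem has remained open.

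Brauer characters record only composition factors. We work instead with annihilators in the group algebra, which also detect projective summands. We prove the following.

\begin{theorem}\label{main}
Let $m\geq 10h$, let $k$ be a field of characteristic different from $p$, and let $V$ be a $kS(q^m)$-module on which $S(q^m)$ acts nontrivially. Then the elements of $S(q)$ act on $V$ as linearly independent operators. Consequently, every projective indecomposable $kS(q)$-module is a direct summand of $V|_{S(q)}$, and every irreducible $kS(q)$-module is both a submodule and a quotient of $V|_{S(q)}$.
\end{theorem}

Theorem \ref{main} is deduced from a statement about $\bG(q^m)$, for which the central character is the only obstruction.

\begin{theorem}\label{main2}
Let $m\geq 10h$, let $k$ be an algebraically closed field of characteristic different from $p$, and let $V$ be a nontrivial irreducible $k\bG(q^m)$-module. Then the elements of a transversal of $Z(\bG(q))$ in $\bG(q)$ act on $V$ as linearly independent operators.
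\end{theorem}

\begin{corol}\label{regular}
In Theorem \ref{main}, suppose that $k$ is algebraically closed and that $m$ has a divisor $m'$ with $10h\leq m'\leq m/3$, for instance $m=30h$. Then the regular module $kS(q)$ is a direct summand of $V|_{S(q)}$.
\end{corol}

Linear growth in $h$ is necessary, even for composition factors. For $PSL_n(q)$, the conclusion of Theorem \ref{main} holds when $m\geq 10n$ and can fail for every $m<n$. We do not claim that the constant $10$ is optimal, and we do not consider twisted groups.

As in the work of Landazuri and Seitz \cite{LS}, we decompose $V$ under the unipotent radical of a parabolic subgroup. Suppose that there is a linear relation among the elements of $\bG(q)$. Using fixed points of a long root subgroup and Weil's bound for Kloosterman sums, we turn it into a relation in a Levi subgroup that holds on the generic weight spaces. A dimension count shows that no such relation exists. This argument misses only certain small modules of symplectic groups. For these we compute matrix coefficients directly, following the ideas of Howe's theory of rank (see \cite{GH}).

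Notation and basic lemmata are in \S2, and the dimension count is in \S3. The main results are proved in \S4, apart from the small symplectic modules, which occupy \S5. Lower bounds for $m$ are given in \S6.

\section{Preliminaries}

Unless stated otherwise, we assume the hypotheses of Theorem \ref{main2} and put
$$Q=q^m,\qquad G=\bG(Q),\qquad H=\bG(q),\qquad C=Z(H)=H\cap Z(G).$$
The group $G$ is quasisimple, so its nontrivial $p$-subgroups act nontrivially on $V$. For $X\leq G$ we write $X_0=X\cap H$. If $X$ is a $p$-group, then $\eps_X=|X|^{-1}\sum_{x\in X}x$, and every $kX$-module $Y$ decomposes as $Y^X\oplus[Y,X]$.

Let $\zeta$ be the character by which $C$ acts on $V$. For $C\leq X\leq H$, let $k_\zeta X$ be the quotient of $kX$ by the relations $c=\zeta(c)$, $c\in C$. Any transversal of $C$ in $X$ is a basis of $k_\zeta X$. Thus Theorem \ref{main2} asserts that $V$ is a faithful $k_\zeta H$-module.

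We denote root subgroups of $G$ by $X_\alpha=\{x_\alpha(s)\mid s\in\FF_Q\}$, the highest root by $\tilde\alpha$, and the Weyl group by $W$. We put $K_\alpha=\langle X_\alpha,X_{-\alpha}\rangle\cong SL_2(Q)$. Choose a simple root $\gamma$ from Table I, where the numbering is Bourbaki's. The \emph{level} of a root is its coefficient at $\gamma$. Let $P=LU$ and $P^-=LU^-$ be the corresponding opposite maximal parabolic subgroups, and let $\bL$ be the Levi subgroup of $\bG$ with $L=\bL(Q)$. Let $Z$ be generated by the root subgroups of level $2$. In rows 4 and 6 the level of $\alpha$ is $\langle\alpha,\tilde\alpha^\vee\rangle$ and $Z=X_{\tilde\alpha}$. In the other rows $Z=1$.

The quotient $E=U/Z$ is a vector space over $\FF_Q$ of some dimension $d$, and it is the direct sum of the root lines of level one. The group $P$ acts linearly on $E$, and $P_0$ preserves the $\FF_q$-form $E_0=U_0/Z_0$. There is a central cocharacter $\tau$ of $\bL$ such that $\tau(s)$ acts on $E$ as the scalar $s^e$, with $e$ as in the table. We fix a generator $\theta$ of $\FF_Q^\times$ and put
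$$t=\tau(\theta),\qquad N=|W:W_L|,\qquad D=Q/q^{4d}.$$

\medskip
\centerline{{\sc Table I.} The parabolic subgroups}
\begin{center}
\begin{tabular}{|c|l|c|c|c|c|c|}\hline
Row & Type & $h$ & $\gamma$ & $d$ & $e$ & $N$\\\hline
1 & $A_n$, $n\geq1$ & $n+1$ & $\alpha_1$ & $n$ & $n+1$ & $n+1$\\\hline
2 & $B_n$, $n\geq2$ & $2n$ & $\alpha_1$ & $2n-1$ & $2$ & $2n$\\\hline
3 & $D_n$, $n\geq4$ & $2n-2$ & $\alpha_1$ & $2n-2$ & $2$ & $2n$\\\hline
4 & $C_n$, $n\geq2$ & $2n$ & $\alpha_1$ & $2n-2$ & $1$ & $2n$\\\hline
5 & $C_n$, $3\leq n\leq 8$, $p>2$ & $2n$ & $\alpha_n$ & $n(n+1)/2$ & $2$ & $2^n$\\\hline
6 & $G_2$ & $6$ & $\alpha_2$ & $4$ & $1$ & $6$\\
  & $F_4$ & $12$ & $\alpha_1$ & $14$ & $1$ & $24$\\
  & $E_6$ & $12$ & $\alpha_2$ & $20$ & $1$ & $72$\\
  & $E_7$ & $18$ & $\alpha_1$ & $32$ & $1$ & $126$\\
  & $E_8$ & $30$ & $\alpha_8$ & $56$ & $1$ & $240$\\\hline
\end{tabular}
\end{center}
\medskip

In row 5 we have $\dim\bL=n^2$, and in row 6 we have $\dim\bL=4$, $22$, $36$, $67$, $134$, respectively. Since $m\geq10h$, the table gives
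\begin{align}
&d,e\leq h,\quad N\leq 2h,\quad |\Phi|\leq h^2,\quad D\geq 2^{6h}\geq 512h^3
&&\text{in rows 1--4,}\label{num1}\\
&\dim\bL+d\leq m-40,\quad 3d|\Phi|\leq 2^{16},\quad D\geq 2^{16}
&&\text{in rows 5, 6,}\label{num2}\\
&D\geq 64e^2,\quad D\geq 4eN&&\text{in all rows.}\label{num3}
\end{align}
We define $Z^-$, $E^-$, $E_0^-$ and so on by replacing the simple roots with their negatives. Every statement about $P$ therefore has a counterpart for $P^-$. Note that $\tau(s)$ acts on $E^-$ as $s^{-e}$.

We call $G$ \emph{special} if $p=2$ and the type is $B_n$ or $F_4$, or if $p=3$ and the type is $G_2$. In these cases a special isogeny defined over $\FF_p$ gives an isomorphism from $G$ to the group of type $C_n$, $F_4$ or $G_2$, respectively. It preserves subfield subgroups and takes short root subgroups to long ones \cite{St}. Let $R$ be the sum of the short root lines in $E$ if $G$ is special, and let $R=E$ otherwise. In rows 4 and 6 we put $\gamma'=\tilde\alpha-\gamma$, a root of level one.

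\begin{lemma}\label{structure}
\begin{enumerate}
\item[(i)] The kernel of the action of $L_0$ on $E$ is $C$.
\item[(ii)] A subspace of $E$ that is stable under the root subgroups of $L$ is an $L$-submodule, and $R$ is the unique minimal $L$-submodule. In rows $4$ and $6$, the root line of $\gamma'$ generates $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each simple factor of $[\bL,\bL]$ has a simple root joined to $\gamma$, so it acts nontrivially. The kernel of the action of $\bL$ is therefore central in $\bL$. Its elements are killed by all simple roots, including $\gamma$, so they are central in $\bG$.

(ii) The operator $x_\alpha(s)$ on $E$ is a polynomial in $s$ of degree at most $3<Q$. Hence such a subspace is, after extension of scalars, stable under $[\bL,\bL]$. As $\tau$ acts by scalars, it is stable under $\bL$, and so it is a sum of root lines. The group $W_L$ is transitive on the roots of level one of any given length \cite[Lemma 1]{ABS}. If two lengths occur at level one, the commutator formula shows that the submodule generated by a long root line contains a short one. It also shows that the converse holds precisely when $G$ is not special. Finally, $\gamma'$ is long in row 6.
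\end{proof}

\begin{lemma}\label{groupA}
In rows $4$ and $6$, let $A$ be generated by the $K_\gamma$-conjugates of $Z$. Then $A$ is an abelian $p$-group containing $X_{\gamma'}$. For every finite-dimensional $k[AK_\gamma]$-module $Y$ we have $\dim[Y,A]^Z\leq 2\dim Y/(Q+1)$. In row $6$ we have
$$\dim[Y,A]^Z\leq\frac{\dim Y}{Q+1}\leq\dim Y^Z.$$
\end{lemma}

\begin{proof}
There are $Q+1$ conjugates of $Z$ under $K_\gamma$. In row 6, the group $A=Z\times X_{\gamma'}$ is the natural module for $K_\gamma$, and the conjugates are its lines. A nontrivial character of $A$ is trivial on exactly one of them. In row 4, $A$ is the group of symmetric $2\times2$ matrices, and the conjugates are the subgroups $\FF_Q\,vv^{\top}$. Any three of these generate $A$, so a nontrivial character is trivial on at most two. Now add up the dimensions of the fixed spaces of all the conjugates on $[Y,A]$.
\end{proof}

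The next two lemmata are special cases of \cite[Theorem 1.6]{T} and of results in \cite{DD}, \cite{HL}, respectively. We include the short proofs.

\begin{lemma}\label{fixed}
In row $6$, and in row $4$ with $n\geq3$, the group $Z_0$ has a nonzero fixed vector in every nonzero $kH$-module.
\end{lemma}

\begin{proof}
In row 6, use the proof of Lemma \ref{groupA} over $\FF_q$. In row 4, $H$ contains the additive group of symmetric $3\times3$ matrices, in which every subgroup $\FF_q\,vv^\top$ with $v\neq0$ is $H$-conjugate to $Z_0$. A ternary quadratic form over $\FF_q$ has a nontrivial zero. Hence every character of this group is trivial on one of these subgroups.
\end{proof}

\begin{lemma}\label{HL}
Let $X$, $X^-$ be opposite root subgroups of $K=SL_2(p^a)$, and let $Y$ be a finite-dimensional $kK$-module. Then $\eps_X\colon Y^{X^-}\to Y^X$ is bijective.
\end{lemma}

\begin{proof}
Let $w$ be the standard Weyl element and $T=\eps_Xw\eps_X$. For $1\neq x\in X$ we have $wxw\in Xh_xwX$ with $h_x$ diagonal. Therefore
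$$\Bigl(|X|T-\sum_{x\neq1}h_x\Bigr)T=w^2\eps_X.$$
So $T$ is bijective on $Y^X$, and $Y^{X^-}=wY^X$.
\end{proof}

\begin{lemma}\label{eigen}
There is a nonzero polynomial $f$ of degree at most $N$ such that $f(t)V^U=0$.
\end{lemma}

\begin{proof}
Embed $V$ in a Harish-Chandra induced module $R_{L_1}^G(\sigma)$, where $\sigma$ is an irreducible cuspidal module for a standard Levi subgroup $L_1$. By the Mackey formula \cite{DF} and cuspidality, the $U$-fixed space of this module is a direct sum of modules $R_{{}^wL_1}^L({}^w\sigma)$. Here $w$ runs over those minimal representatives of $W_L\backslash W/W_{L_1}$ for which ${}^wL_1\leq L$. There are at most $N$ summands. Since $t$ is central in $L$ and lies in ${}^wL_1$, it acts on each of them as a scalar.
\end{proof}

\begin{lemma}\label{cycle}
Suppose that an invertible operator $g$ permutes the summands of a finite-dimensional space $Y=\bigoplus Y_i$ in cycles of length at least $c$. Then $\dim\ker f(g)\leq(\deg f/c)\dim Y$ for every nonzero polynomial $f$.
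\end{lemma}

\begin{proof}
We may assume that there is one cycle and that $f$ is linear. An eigenvector for a given eigenvalue is then determined by any one of its components.
\end{proof}

\section{The weights of the unipotent radical}

Fix a nontrivial character $\psi_0\colon\FF_q\to k^\times$, and put $\psi=\psi_0\circ\Tr$, where $\Tr\colon\FF_Q\to\FF_q$ is the trace. A \emph{weight} is an $\FF_Q$-linear form $\lambda$ on $E$. Let $\eps_\lambda\in kU$ be the idempotent of the linear character $\psi\circ\lambda$ of $U$. Put
$$M=V^Z=\bigoplus_\lambda M_\lambda,\qquad M_\lambda=\eps_\lambda V.$$
The dimension of $M_\lambda$ is constant on $L$-orbits.

A nonzero weight is \emph{generic} if it is injective on $E_0$, and \emph{singular} otherwise. It is \emph{degenerate} if it vanishes on $R$, and \emph{nondegenerate} otherwise. Degenerate weights are singular, and they exist only when $G$ is special. Summing the corresponding weight spaces, we obtain
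$$M=V^U\oplus M_\sing\oplus M_\gen=V^U\oplus M_\dg\oplus M_\nd.$$
All these summands are stable under $L_0$ and $t$. We put
$$\eta=3d|\Phi|/Q,\qquad\delta=4h^2/Q.$$
Both numbers are less than $1/2$.

\begin{lemma}\label{hyperplane}
Let $v\in E$, and let $\lambda$ be a weight that does not vanish on the $L$-submodule generated by $v$. Then the proportion of weights in the $L$-orbit of $\lambda$ that vanish at $v$ is at most $\eta$.
\end{lemma}

\begin{proof}
Let $g(\mathbf s)$ be a product of root elements with independent parameters, in which the list of all roots of $L$ is repeated $d$ times. Each repetition enlarges the span of the vectors $g(\mathbf s)v$, unless this span is already stable under all root subgroups of $L$. By Lemma \ref{structure}, these vectors span the submodule generated by $v$.

Hence, for each $\lambda'$ in the orbit, $\lambda'(g(\mathbf s)v)$ is a nonzero polynomial in $\mathbf s$ of degree at most $3d|\Phi|$. By the Schwartz--Zippel lemma, it vanishes at a proportion at most $\eta$ of the points $\mathbf s$. For each fixed $\mathbf s$, the map $\lambda'\mapsto\lambda'\circ g(\mathbf s)$ permutes the orbit. Counting pairs $(\lambda',\mathbf s)$ gives the result.
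\end{proof}

\begin{lemma}\label{short}
If $G$ is special and $\beta$ is a short root, then $\dim V^{X_\beta}\leq\delta\dim V$.
\end{lemma}

\begin{proof}
By the special isogeny, it is enough to prove that $\dim V^Z\leq\delta\dim V$ in row 4 and for the types $F_4$, $G_2$. Here $h\geq4$, $N\leq2h$ and $e=1$.

The space $[V,U^-]$ is the direct sum of the spaces $M^-_\mu$ with $\mu\neq0$ and the nontrivial eigenspaces of $Z^-$. The element $t$ permutes these in cycles of length at least $(Q-1)/2$. Since $G=\langle U,U^-\rangle$, the $\langle t\rangle$-module $V^U$ embeds in $V/V^{U^-}\cong[V,U^-]$. Lemmata \ref{eigen} and \ref{cycle} now give $\dim V^U\leq2N\dim V/(Q-1)$.

By Lemmata \ref{structure} and \ref{hyperplane}, at least half of the weights in any nonzero orbit are nonzero on the root line of $\gamma'$. Their weight spaces lie in $[V,A]^Z$. Therefore $\dim V^Z-\dim V^U\leq4\dim V/(Q+1)$, by Lemma \ref{groupA}. Finally, $(4h+4)/(Q-1)\leq\delta$.
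\end{proof}

In the rest of this section we assume the following condition.
\begin{equation}\label{hyp}
\text{In row 4, }\ V^Z\neq V^U.
\end{equation}

\begin{lemma}\label{nondeg}
We have $M_\nd\neq0$ and $\dim M_\dg\leq4\delta\dim M_\nd$.
\end{lemma}

\begin{proof}
In rows 1--5 we have $M\neq V^U$, which is all that is needed unless $G$ is special. If $G$ is special in row 2, then $R=X_\beta$ for a short root $\beta$. Thus $M_\nd=[V,X_\beta]$ and $M_\dg\subseteq V^{X_\beta}$, and Lemma \ref{short} applies.

Consider row 6. In types $F_4$ and $G_2$, let $\beta$ be the highest short root. In the other types, let $\beta=\gamma'-\alpha$, where $\alpha$ is the simple root joined to $\gamma$. Then $\beta$ has level one, and its root line lies in $R$. None of $\beta\pm\gamma$, $\beta+\gamma'$, $\beta+\tilde\alpha$ is a root, so $X_\beta$ centralizes $AK_\gamma$. As $[V,X_\beta]^Z\subseteq M_\nd$, Lemma \ref{groupA} gives
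$$\dim M_\nd\geq\frac{\dim[V,X_\beta]}{Q+1}>0.$$
Now suppose that $G$ is special, and put $Y=V^{X_\beta}$, so that $M_\dg\subseteq Y$. As in the previous proof, at least half of the weight spaces in each degenerate orbit lie in $[Y,A]^Z$. Hence $\dim M_\dg\leq2\dim Y/(Q+1)$. By Lemma \ref{short}, the ratio $\dim M_\dg/\dim M_\nd$ is at most $2\delta/(1-\delta)\leq4\delta$.
\end{proof}

Let $\kappa(\lambda)$ be the order of the stabilizer of $\lambda$ in $L_0/C$. If $l\in L_0$ fixes $\lambda$, then $l-1$ maps $E_0$ into $E_0\cap\ker\lambda$. So Lemma \ref{structure}(i) gives
\begin{equation}\label{stab}
\kappa(\lambda)\leq q^{jd},\qquad\text{where }j=\dim_{\FF_q}(E_0\cap\ker\lambda).
\end{equation}
In particular, $L_0/C$ acts freely on the generic weights.

\begin{lemma}\label{count}
We have $\displaystyle\sum_{\lambda\ \mathrm{singular}}\kappa(\lambda)\dim M_\lambda\leq\tfrac18\dim M_\nd$.
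\end{lemma}

\begin{proof}
For an $L$-orbit $O$ of nonzero weights, let $\nu(O)$ be the sum of $\kappa(\lambda)/|O|$ over the singular $\lambda\in O$. By Lemma \ref{nondeg}, it suffices to prove that $\nu(O)\leq1/16$ if $O$ is nondegenerate, and that $\nu(O)\leq1/(64\delta)=Q/(256h^2)$ if $O$ is degenerate. When $O$ is nondegenerate, Lemma \ref{hyperplane} applies to every $v\neq0$.

In rows 5 and 6 we use $\kappa(\lambda)\leq|L_0|\leq q^{\dim\bL}$ and \eqref{num2}. This gives $\nu(O)\leq q^{\dim\bL+d}\eta\leq2^{-24}$ for nondegenerate $O$, and $\nu(O)\leq2^{-40}Q$ for degenerate $O$.

In rows 1--4, $E$ is the natural module, or its dual, for $SL_d(Q)$, $\Omega_d(Q)$ or $Sp_d(Q)$. We claim that $|O|\geq Q^{d-1}/4$. This is clear if $d=1$. For $d>1$, the linear and symplectic groups are transitive on nonzero weights. In a nondegenerate orthogonal space, the nonzero vectors of a given norm number at least $Q^{d-1}/2$ and form at most two orbits. In row 2 with $p=2$, the orbits of $\Omega_d(Q)$ on nonzero weights have lengths $Q^{2n-2}-1$ and $Q^{n-1}(Q^{n-1}\pm1)/2$. This proves the claim.

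There are at most $q^{jd}$ subspaces of dimension $j$ in $E_0$. Exactly $Q^{d-j}$ weights vanish on a given one, and they make up a proportion at most $4Q^{1-j}$ of $O$. If $O$ is nondegenerate, then \eqref{stab} and \eqref{num1} yield
$$\nu(O)\leq\eta(q^{2d}+q^{4d})+4\sum_{j\geq3}q^{2jd}Q^{1-j}
\leq\frac{6h^3}{D}+\frac8{D^2}<\frac1{16}.$$
If $O$ is degenerate, they yield
$$\nu(O)\leq q^{2d}+4\sum_{j\geq2}q^{2jd}Q^{1-j}\leq2q^{2d}\leq\frac{Q}{256h^2}.\qedhere$$
\end{proof}

\begin{propo}\label{rank}
Let $0\neq y\in k_\zeta L_0$, and let $f$ be a nonzero polynomial of degree at most $2N$. Then
$$\dim yf(t)M_\sing<\dim yf(t)M_\gen.$$
\end{propo}

\begin{proof}
Put $\rho=\dim(y\,k_\zeta L_0)/|L_0:C|$, a positive number. If a $k_\zeta L_0$-module $Y$ is generated by $a$ elements, then $\dim yY\leq\rho a|L_0:C|$, with equality when $Y$ is free of rank $a$. The module $M_\sing$ is generated by one weight space from each $L_0$-orbit, and the orbit of $\lambda$ has length $|L_0:C|/\kappa(\lambda)$. So Lemma \ref{count} gives
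$$\dim yf(t)M_\sing\leq\dim yM_\sing\leq\tfrac18\rho\dim M_\nd.$$
The module $M_\gen$ is free. Using Lemma \ref{count} again, we get
$$\dim yM_\gen=\rho\dim M_\gen\geq\tfrac78\rho\dim M_\nd.$$

The space $yM_\gen$ is a direct sum indexed by the $L_0$-orbits of generic weights, and $t$ permutes the summands. Suppose that $t^i$ fixes the orbit of $\lambda$, where $i>0$. Then multiplication by $\theta^{ei}$ preserves the set $\lambda(E_0)$, which has $q^d$ elements. Hence $\theta^{ei}$ has order less than $q^d$, and
$$i\geq\frac{Q-1}{eq^d}\geq\frac De\geq4N$$
by \eqref{num3}. Lemma \ref{cycle} now gives $\dim yf(t)M_\gen\geq\frac7{16}\rho\dim M_\nd$. Since $M_\nd\neq0$, the result follows.
\end{proof}

\section{Proof of the main results}

We use Weil's bound in the following form (see \cite[Theorem 4.1.1]{K}). If $\Psi$ is a nontrivial complex additive character of $\FF_Q$, $\chi$ is a complex multiplicative character, and $(b,c)\neq(0,0)$, then
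$$\Bigl|\sum_{s\neq0}\chi(s)\Psi(bs+cs^{-1})\Bigr|\leq2\sqrt Q.$$
When $bc=0$ this is a bound for a Gauss sum. Summing over the characters with $\chi^e=1$, we obtain
\begin{equation}\label{weil}
\Bigl|\sum_{s\neq0}\Psi(bs^e+cs^{-e})\Bigr|\leq2e\sqrt Q.
\end{equation}

\begin{lemma}\label{kloosterman}
Let $\lambda$ and $\mu$ be generic weights on $E$ and $E^-$. Let $a$ and $a'$ be $\FF_q$-linear forms on $E_0$ and $E_0^-$. Then there is $s\in\FF_Q^\times$ such that $\lambda'=s^e\lambda$ and $\mu'=s^{-e}\mu$ satisfy:
\begin{enumerate}
\item[(i)] $\Tr\circ\lambda'=a$ on $E_0$, and $\Tr\circ\mu'=a'$ on $E_0^-$;
\item[(ii)] $\lambda'(v)\neq\mu'(v')$ whenever $0\neq v\in E_0$ and $v'\in E_0^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_0$ be a nontrivial complex character of $\FF_q$ and $\Psi=\Psi_0\circ\Tr$. The number of $s$ satisfying (i) is
$$q^{-2d}\sum_{v\in E_0,\ v'\in E_0^-}\Psi_0(-a(v)-a'(v'))\sum_{s\neq0}\Psi\bigl(\lambda(v)s^e+\mu(v')s^{-e}\bigr).$$
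By genericity, \eqref{weil} applies to every term with $(v,v')\neq(0,0)$. So this number is at least $(Q-1)q^{-2d}-2e\sqrt Q$. Since $q^{2d}=\sqrt{Q/D}$ and $D\geq64e^2$, it exceeds $2e\sqrt Q$. Each pair $(v,v')$ in (ii) excludes at most $2e$ values of $s$. Thus at most $2eq^{2d}\leq2e\sqrt Q$ values are excluded.
\end{proof}

\begin{theorem}[Reduction to the Levi subgroup]\label{reduction}
In row $4$, assume that $n\geq3$. If $V$ is not a faithful $k_\zeta H$-module, then there is a nonzero $y\in k_\zeta L_0$ such that $\eps_\lambda y\eps_\mu V=0$ for all generic weights $\lambda$ on $E$ and $\mu$ on $E^-$.
\end{theorem}

\begin{proof}
Let $J\neq0$ be the annihilator of $V$ in $k_\zeta H$. Put $\eps=\eps_{Z_0}$ and $\eps^-=\eps_{Z_0^-}$. Then $J\eps^-\eps\neq0$. This is trivial if $Z=1$, and otherwise it follows from Lemmata \ref{fixed} and \ref{HL} applied to the right module $J$.

Let $\tr$ be the linear form on $k_\zeta H$ with $\tr(1)=1$ and $\tr(g)=0$ for $g\in H\setminus C$. The form $\tr(xx')$ is symmetric and nondegenerate. Hence there is $x_1\in J$ with $\tr(x_1\eps^-\eps)\neq0$. The element $x=\eps x_1\eps^-$ lies in $J$ and has nonzero coefficient at the identity.

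Write the part of $x$ supported on the big cell $\Omega=U_0L_0U_0^-$ as
$$x_\Omega=\sum_{u\in U_0,\ u'\in U_0^-}u\,y_{u,u'}\,u',\qquad y_{u,u'}\in k_\zeta L_0.$$
We have $y_{1,1}\neq0$, and $y_{u,u'}$ depends only on the images of $u$ in $E_0$ and of $u'$ in $E_0^-$. By Fourier inversion, there are linear forms $a$ on $E_0$ and $a'$ on $E_0^-$ for which
$$y=\sum_{u,u'}\psi_0\bigl(a(u)+a'(u')\bigr)\,y_{u,u'}\neq0.$$
Let $\lambda$ and $\mu$ be generic, and choose $s$, $\lambda'$, $\mu'$ as in Lemma \ref{kloosterman}. By (i), we have $\eps_{\lambda'}x_\Omega\eps_{\mu'}=\eps_{\lambda'}y\eps_{\mu'}$ on $V$.

We claim that $\eps_{\lambda'}g\eps_{\mu'}=0$ for $g\in H\setminus\Omega$. Write $g=g_1\dot wg_2$, where $g_1\in P_0$, $g_2\in P_0^-$, and $w\neq1$ has minimal length in $W_LwW_L$. Minimality on the left gives $w^{-1}\gamma<0$. Minimality on the right shows that $w^{-1}\gamma$ is not a root of $L$. Hence, for $c\in\FF_Q$,
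$$u(c)=g_1x_\gamma(c)g_1^{-1}\in U\qquad\text{and}\qquad g^{-1}u(c)g\in U^-.$$
The images of these elements in $E$ and $E^-$ are $cv$ and $cv'$, for some fixed $0\neq v\in E_0$ and $v'\in E_0^-$. Evaluating $\eps_{\lambda'}u(c)g\eps_{\mu'}$ in two ways, we find that
$$\bigl(\psi(c\lambda'(v))-\psi(c\mu'(v'))\bigr)\,\eps_{\lambda'}g\eps_{\mu'}=0$$
for all $c$. The claim follows from (ii).

Therefore $\eps_{\lambda'}y\eps_{\mu'}V=\eps_{\lambda'}x\eps_{\mu'}V=0$. Since $\tau(s)$ commutes with $y$, we have $\eps_{\lambda'}y\eps_{\mu'}=\tau(s)^{-1}\eps_\lambda y\eps_\mu\tau(s)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We regard type $C_2$ as $B_2$. When $p=2$, the special isogeny allows us to replace $C_n$ by $B_n$. For type $C_n$ with $p$ odd, we use row 5 if $3\leq n\leq8$ and row 4 if $n\geq9$. Every other type appears in just one row.

\medskip
{\bf Case 1}: \eqref{hyp} holds.

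Suppose that $V$ is not faithful, and let $y$ be as in Theorem \ref{reduction}. By Lemma \ref{eigen} for $P$ and $P^-$, there is a nonzero polynomial $f$ of degree at most $2N$ such that $f(t)$ kills $V^U$ and $V^{U^-}$. Put $z=yf(t)$. Then
$$zM=zM_\sing\oplus zM_\gen,\qquad zM^-=zM^-_\sing\oplus zM^-_\gen.$$
The map $\eps_Z\colon M^-\to M$ is an isomorphism of $L$-modules, by Lemma \ref{HL} (it is the identity if $Z=1$). In particular, $\dim zM=\dim zM^-$.

The choice of $y$ shows that $\eps_Z(zM^-_\gen)$ has zero component in every generic weight space of $M$. This subspace also lies in $zM$, so it lies in $zM_\sing$. Using Proposition \ref{rank} for $P^-$ and for $P$, we arrive at
$$\tfrac12\dim zM^-<\dim zM^-_\gen\leq\dim zM_\sing<\tfrac12\dim zM,$$
which is a contradiction.

\medskip
{\bf Case 2}: \eqref{hyp} fails.

Then $G=Sp_{2n}(Q)$ with $p$ odd and $n\geq9$, and $V^Z=V^U$. This case is Proposition \ref{symplectic} below.
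\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Linear independence may be checked over the algebraic closure of $k$. Over that field $V$ has a nontrivial irreducible subquotient, because $S(q^m)$ is perfect. Theorem \ref{main2} applied to this subquotient gives the first assertion.

Let $\Pi$ be an indecomposable direct summand of the left module $kS(q)$. Its socle is simple, and it does not annihilate some $v\in V$. The map $\Pi\to V$, $x\mapsto xv$, is then injective. It splits, since $\Pi$ is an injective module. Finally, every irreducible module is both the socle and the head of its projective cover.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
We may assume that $V$ is finite-dimensional. Put $q_1=q^{m/m'}$, so that $q_1\geq q^3$. The order formula gives $|\bG(q_1)|\geq|\bG(q)|^3$, while $|Z(\bG(q_1))|\leq h\leq|\bG(q)|$. So $i=|S(q_1):S(q)|$ is at least $|S(q_1)|^{1/2}$, which bounds the dimension of every irreducible $kS(q_1)$-module. By Theorem \ref{main} for $q_1$ and $m'$, the regular module $kS(q_1)$ is therefore a direct summand of $V^{\oplus i}$. Its restriction to $S(q)$ is $kS(q)^{\oplus i}$. Now apply the Krull--Schmidt theorem.
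\end{proof}

\section{Small modules of symplectic groups}

In this section $G=Sp_{2n}(Q)$, where $p$ is odd, $n\geq9$ and $m\geq20n$, and we use row 4. We assume that $V^Z=V^U$. The Weil modules satisfy this condition, but they are not the only modules that do. Local conditions of a similar kind were studied in \cite{GMST}. We shall not classify these modules. It is enough to show that some of their matrix coefficients have the form familiar from the Schr\"odinger model of the Weil representation \cite{GH}.

Let $u_1,\dots,u_n,u_1^*,\dots,u_n^*$ be the standard symplectic basis. Let $\Lambda$ and $\Lambda_0$ be the spans of $u_1,\dots,u_n$ over $\FF_Q$ and over $\FF_q$. The stabilizer of $\Lambda$ in $G$ is $T\rtimes GL(\Lambda)$. We identify $T$ with the symmetric tensors in $\Lambda\otimes\Lambda$, so that $s\,u\otimes u$ is the transvection $v\mapsto v+s\langle u,v\rangle u$. The characters of $T$ correspond to the symmetric bilinear forms $b$ on $\Lambda$ by
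$$\psi_b(s\,u\otimes u)=\psi(s\,b(u,u)/2).$$
Let $V_b$ be the eigenspace of $\psi_b$ in $V$.

Suppose that $V_b\neq0$ and that $b(u,u)=0$ for some $u\neq0$. Then $V_b$ is fixed by the long root subgroup $\FF_Q\,u\otimes u$. By our assumption, it is fixed by the whole unipotent radical of the stabilizer of $\langle u\rangle$. This radical contains the tensors $u\otimes u'+u'\otimes u$ and the transvections in $GL(\Lambda)$ with centre $\langle u\rangle$. Hence $u$ lies in the radical of $b$, and
\begin{equation}\label{transvections}
\text{transvections in $GL(\Lambda)$ with centre in $\operatorname{rad}b$ act trivially on $V_b$.}
\end{equation}
In particular, $b$ is anisotropic modulo its radical, so it has rank at most $2$.

Choose $b$ of maximal rank $r$ with $V_b\neq0$. Then $r\in\{1,2\}$. Let $B=\Lambda/\operatorname{rad}b$, with its form $(\ ,\ )$. Let $\mathcal X$ be the set of surjective linear maps $x\colon\Lambda\to B$. We write $x=(x_1,\dots,x_n)$, where $x_i=x(u_i)$. Put $b_x(u,u')=(xu,xu')$ and $V_x=V_{b_x}$, and let $\pi_x\in kT$ be the projection onto $V_x$.

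The group $GL(\Lambda)$ acts on $\mathcal X$ by $g\cdot x=xg^{-1}$, and $SL(\Lambda)$ is transitive. The stabilizer of $x$ in $SL(\Lambda)$ is generated by transvections with centre in $\ker x$. By \eqref{transvections}, the stabilizer in $GL(\Lambda)$ acts on $V_x$ through the determinant, so it has an eigenvector there. We obtain a character $\chi$ of $\FF_Q^\times$ and nonzero vectors $v_x\in V_x$ such that
\begin{equation}\label{levi}
gv_x=\chi(\det g)\,v_{g\cdot x}\qquad(g\in GL(\Lambda),\ x\in\mathcal X).
\end{equation}

\begin{lemma}\label{fourier}
There are $w\in H$ with $w\Lambda\cap\Lambda=0$ and $c\in k^\times$ with the following property. If $x,y\in\mathcal X$, and each of the pairs $x_{n-1},x_n$ and $y_1,y_2$ spans $B$, then
$$\pi_ywv_x=c\sum_{\sigma\in O(B)}\psi\Bigl(\sum_i(x_i,\sigma y_i)\Bigr)v_{\sigma y}.$$
\end{lemma}

\begin{proof}
Let $w_j$ be a standard Weyl element of $K_j=Sp(\langle u_j,u_j^*\rangle)$. We first show that, after replacing $w_j$ by its inverse if necessary,
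\begin{equation}\label{partial}
w_jv_x=c_j\sum_{z\in B}\psi((x_j,z))\,v_{(x_1,\dots,x_{j-1},z,x_{j+1},\dots,x_n)}
\end{equation}
whenever the $x_i$ with $i\neq j$ span $B$. Here $c_j\in k^\times$ does not depend on $x$.

By symmetry, take $j=n$. Let $x'$ be the restriction of $x$ to $\Lambda'=\langle u_1,\dots,u_{n-1}\rangle$. Let $V'$ be the sum of the spaces $V_b$ for which $b$ agrees with $b_x$ on $\Lambda'$. This is an eigenspace for the symmetric tensors on $\Lambda'$, so it is stable under $K_n$. By the maximality of $r$, we have $V'=\bigoplus_{z\in B}V_{(x',z)}$.

For $u\in\Lambda'$, let $g_u\in SL(\Lambda)$ fix $\Lambda'$ pointwise and send $u_n$ to $u_n-u$. It permutes these summands by $z\mapsto z+x'u$. If $x'u=0$, it acts trivially by \eqref{transvections}. We may therefore identify $V'$ with $k[B]\otimes V_{(x',0)}$, in such a way that $v_{(x',z)}=[z]\otimes v_{(x',0)}$ and the $g_u$ act by translations on the first factor. The tensor $u\otimes u_n+u_n\otimes u$ multiplies $[z]$ by $\psi((x'u,z))$. These translations and multiplications generate the algebra $\End(k[B])\otimes1$.

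One of $w_n^{\pm1}$, say $w_n$, interchanges these two families of operators in the same way as the Fourier transform
$$\mathcal F\colon[z]\mapsto\sum_{z'\in B}\psi((z,z'))[z'].$$
Hence $w_n$ acts on $V'$ as $\mathcal F\otimes c_n$, for some invertible operator $c_n$. The root subgroup $\FF_Q\,u_n\otimes u_n$ acts through $\End(k[B])\otimes1$, and therefore so does its conjugate under $w_n$. These two subgroups generate $K_n$, which contains $w_n$. Thus $c_n$ is a scalar. It is independent of $x'$, because $SL(\Lambda')$ commutes with $w_n$ and is transitive on the surjections $\Lambda'\to B$. This proves \eqref{partial}.

Put $w=w_n\cdots w_1$. Let $\pi_i$ be the idempotent of the restriction of $\psi_{b_y}$ to the symmetric tensors on $\langle u_1,\dots,u_i\rangle$. It commutes with $w_j$ for $j>i$, so
$$\pi_yw=\pi_nw_n\cdots\pi_1w_1.$$
By induction on $i$,
$$\pi_iw_i\cdots\pi_1w_1v_x=c_1\cdots c_i\sum\psi\Bigl(\sum_{j\leq i}(x_j,z_j)\Bigr)v_{(z_1,\dots,z_i,x_{i+1},\dots,x_n)},$$
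where the sum is over the tuples $(z_1,\dots,z_i)$ with the same Gram matrix as $(y_1,\dots,y_i)$. Indeed, \eqref{partial} applies to $w_1$ and $w_2$ because $x_{n-1},x_n$ span $B$. It applies to the later factors because $z_1,z_2$ span $B$. For $i=n$ the tuples are exactly the $\sigma y$ with $\sigma\in O(B)$.
\end{proof}

We now regard $B$ as a space of dimension $rm$ over $\FF_q$, with the nondegenerate form $(z,z')_0=\Tr(z,z')$. Orthogonality will refer to this form. Call an $\FF_q$-subspace $\Sigma$ of $B$ \emph{sparse} if
\begin{enumerate}
\item[(S1)] $(z,z)=(z',z')$ with $z,z'\in\Sigma$ implies $z'=\pm z$;
\item[(S2)] any two $\FF_q$-independent vectors of $\Sigma$ span $B$ over $\FF_Q$.
\end{enumerate}

\begin{lemma}\label{extend}
Let $\Sigma$ be sparse of dimension $j$, where $3j+4\leq m$. Prescribe a linear form $(z,\cdot)_0$ on $\Sigma$ and a value $(z,z)_0$. Then at least $Q^rq^{-j-2}$ vectors $z\notin\Sigma$ meet these conditions and have $\Sigma+\FF_qz$ sparse.
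\end{lemma}

\begin{proof}
The linear conditions define a coset of $\Sigma^\perp$, and the form on $\Sigma^\perp$ has rank at least $rm-2j\geq4$. By the evaluation of quadratic Gauss sums, the number of vectors meeting all the prescribed conditions is at least
$$(1-q^{-1})Q^rq^{-j-1}\geq\tfrac23Q^rq^{-j-1}.$$

If $z\in\Sigma$, or if (S1) fails for $\Sigma+\FF_qz$, then
$$(z+v,z+v)=(sz+v',sz+v')$$
for some $s\in\FF_q$ and $v,v'\in\Sigma$ with $(s,v')\neq\pm(1,v)$. This is a nonzero polynomial equation of degree at most $2$ in $z\in\FF_Q^r$, so it has at most $2Q^{r-1}$ solutions. If (S2) fails, then $r=2$ and $z\in v+\FF_Qv'$ for some $v,v'\in\Sigma$. Altogether we discard at most $3q^{2j+1}Q^{r-1}$ vectors. This is at most $\frac13Q^rq^{-j-1}$, since $9q^{3j+2}\leq Q$. As $q\geq3$, the result follows.
\end{proof}

\begin{lemma}\label{subspace}
Let $a$ and $a'$ be symmetric $n\times n$ matrices over $\FF_q$. There is a sparse subspace $Y\oplus X\oplus I_1\oplus I_2$ of $B$ such that, with respect to $(\ ,\ )_0$:
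\begin{enumerate}
\item[(i)] $Y$ and $X$ have bases $y_1,\dots,y_n$ and $x_1^0,\dots,x_n^0$ with Gram matrices $a$ and $a'$;
\item[(ii)] $I=I_1\oplus I_2$ is totally isotropic and orthogonal to $X$;
\item[(iii)] the pairing between $I_1$ and $Y$ is perfect;
\item[(iv)] for $\sigma\in O(B)$, we have $I_2\perp\sigma Y$ if and only if $\sigma=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases of $Y$, $X$ and $I_1$ one vector at a time, using Lemma \ref{extend}. If $r=1$, take $I_2=0$. Suppose that $r=2$, so that there are $2Q$ elements $\sigma\neq\pm1$ in $O(B)$. We build $I_2$ by repeatedly adjoining an isotropic vector orthogonal to the sparse space $\Sigma$ constructed so far.

Let $\sigma\neq\pm1$ and $j=\dim\Sigma$. By (S1), the subspace $\{z\in Y\mid\sigma z\in\Sigma\}$ lies in the union of the eigenspaces of $\sigma$ for $1$ and $-1$. So it lies in one of them, and by (S2) it has dimension at most one. Hence at most $Q^2q^{-j-n+1}$ vectors are orthogonal to $\Sigma+\sigma Y$. They form a proportion at most $q^{3-n}$ of the choices provided by Lemma \ref{extend}.

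By averaging, some choice multiplies the number of $\sigma\neq\pm1$ with $I_2\perp\sigma Y$ by at most $q^{3-n}$. None remain after $\lfloor m/(n-3)\rfloor+1$ steps. At every step of the construction $j\leq3n+m/6$, so that $3j+4\leq9n+m/2+4\leq m$, as Lemma \ref{extend} requires.
\end{proof}

\begin{propo}\label{symplectic}
Under the assumptions of this section, $V$ is a faithful $k_\zeta H$-module.
\end{propo}

\begin{proof}
Suppose that $0\neq\xi\in k_\zeta H$ annihilates $V$. After a translation, we may assume that $\xi$ has nonzero coefficient at $w$. The elements $g\in H$ with $g\Lambda\cap\Lambda=0$ form the big cell $T_0\,w\,GL(\Lambda_0)\,T_0$. Write the corresponding part of $\xi$ as
$$\sum\xi(g_1,l,g_2)\,g_1wlg_2,$$
where $g_1,g_2\in T_0$ and $l$ runs over a transversal of $\{\pm1\}$ in $GL(\Lambda_0)$ that contains $1$. We parametrize the characters $\psi_a$ of $T_0$ by symmetric forms $a$ on $\Lambda_0$, using $\psi_0$ in place of $\psi$. By Fourier inversion there are $a$ and $a'$ such that the numbers
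$$\xi_l=\sum_{g_1,g_2}\xi(g_1,l,g_2)\,\psi_a(g_1)\,\psi_{a'}(g_2)$$
satisfy $\xi_1\neq0$.

Apply Lemma \ref{subspace}, and let $x\in x^0+I^n$. The coordinates of $x$ are $\FF_q$-independent. By (S2), $x$ and $y$ belong to $\mathcal X$, and Lemma \ref{fourier} applies to the pair $l\cdot x$, $y$ for every $l$. By (i) and (ii), $T_0$ acts on $V_y$ by $\psi_a$ and on $V_x$ by $\psi_{a'}$.

If $g\in H$ is outside the big cell, then $gu=u'$ for some nonzero $u,u'\in\Lambda_0$. So $g$ conjugates $s\,u\otimes u$ to $s\,u'\otimes u'$ for all $s\in\FF_Q$. Hence $\pi_ygv_x=0$ unless $(xu,xu)=(yu',yu')$. This equality is excluded by (S1), since $xu\in X\oplus I$ and $0\neq yu'\in Y$.

By \eqref{levi} and Lemma \ref{fourier}, the equation $\pi_y\xi v_x=0$ now reads
$$\sum_l\sum_{\sigma\in O(B)}\xi_l\,\chi(\det l)\,\psi_0\Bigl(\sum_j(x_j,\sigma y_j^l)_0\Bigr)v_{\sigma y}=0,$$
where $y_j^l=\sum_i(l^{-1})_{ji}y_i$. As a function of $x-x^0\in I^n$, each term is a constant vector times a character of $I^n$.

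Suppose that the pair $(l,\sigma)$ gives the same character as $(1,1)$. Then $\sigma y_j^l-y_j$ is orthogonal to $I$ for every $j$. The $y_j^l$ form a basis of $Y$, so (iv) gives $\sigma=\pm1$. Then (iii) gives $\sigma y_j^l=y_j$ for all $j$. Thus $l=\pm1$, and hence $l=1$ and $\sigma=1$. The linear independence of characters now forces $\xi_1v_y=0$, a contradiction.
\end{proof}

\section{Lower bounds for $m$}

In this section $m$ is arbitrary. A classical root system of rank $r$ has $h\leq2r$. So the following proposition shows that the bound in Theorem \ref{main} has the correct order of magnitude.

\begin{propo}
Let $k$ be an algebraically closed field whose characteristic does not divide $|S(q)|$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $S(q)=PSL_n(q)$ and $m<n$;
\item[(ii)] $S(q)$ is classical of rank $r$ and $m\leq r/4$.
\end{enumerate}
Then $S(q^m)$ has a nontrivial irreducible module whose restriction misses some irreducible $kS(q)$-module.
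\end{propo}

\begin{proof}
Let $Y$ be the permutation module of $S(q^m)$ on the one-dimensional subspaces of the natural module. It has a nontrivial composition factor, since nonidentity $p$-elements act nontrivially. So it suffices to find an irreducible $kS(q)$-module that does not occur in the semisimple module $Y|_{S(q)}$.

In case (i), the coordinates of every vector of $\FF_{q^m}^n$ are dependent over $\FF_q$. So every vector lies in a hyperplane defined over $\FF_q$, and it is fixed by the unipotent radical of the stabilizer of that hyperplane in $SL_n(q)$. Hence no cuspidal module occurs in $Y|_{S(q)}$. Cuspidal modules exist: a faithful character of $\FF_{q^n}^\times/\FF_q^\times$ is regular, so it gives a cuspidal character of $PGL_n(q)$, whose constituents on $PSL_n(q)$ are cuspidal.

In case (ii), the natural module has dimension at most $h+2\leq2h$. Therefore $\dim Y<q^{2hm}\leq q^{rh/2}$, and the last number is the dimension of the Steinberg module of $S(q)$.
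\end{proof}

\end{document}
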